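# The Marberg–White series of an arbitrary affine Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg and White defined a two-variable refinement of Lusztig's series of twisted involutions. They proved that for the affine symmetric group, relative to its finite symmetric group, it is a $q$-Chebyshev polynomial. They asked for the other affine types, and whether polynomiality and positivity persist. We give a finite formula for every irreducible affine Weyl group and every diagram involution, and we settle polynomiality and positivity for every parabolic subgroup. We also extend the $q$-Chebyshev identity to all classical types, and the type $A$ formula to all parabolic subgroups.

## 1. Introduction

### 1.1. The series

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $r$ spanning a Euclidean space $V$. Let $\Delta$ be its simple roots, $(W,S)$ its Weyl group, $\Lambda$ its coroot lattice and $\Lambda'$ its coweight lattice. The affine Weyl group $\tilde W=\Lambda\rtimes W$ has Coxeter generators $\tilde S=S\cup\{s_0\}$.

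Let $*$ be an automorphism of $(\tilde W,\tilde S)$ of order at most two. It is conjugation by an isometry $\tau$ preserving the fundamental alcove, with $\tau^2=1$. We identify a twisted involution $w=(w^*)^{-1}$ with the element $g=w\tau$ of
$$\mathcal I=\{g\in\tilde W\tau: g^2=1\},$$
and put $\ell(w\tau)=\ell(w)$. Let $\nu(g)$ be the dimension of the $(-1)$-eigenspace of the linear part of $g$. The twisted absolute length is
$$\ell^*(g)=\nu(g)-c,\qquad c=\nu(\tau).$$
This is Lusztig's eigenspace description [L1], since the geometric representation is an extension of $V$ by a trivial line. Taking determinants gives $\ell^*\equiv\ell\pmod 2$.

Put $\xi=\frac{1-q}{1+q}$. Lusztig's series is $L_*(q)=\sum_{g\in\mathcal I}q^{\ell(g)}(-\xi)^{\ell^*(g)}$. For $J\subsetneq\tilde S$, the series of Marberg and White [MW] are
$$L^J_*(s,q)=\sum_m q^{\ell(m)}(s\xi)^{\ell^*(m)}\frac{P_J(q^2)}{F_{K,m}(q)},\qquad T^J_*(s,q)=\frac{L^J_*(s,q)}{L_*(q)}. \tag{1}$$
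Here:

- $m$ runs over the elements of $\mathcal I$ that have minimal length in $W_JmW_J$, and $K=J\cap mJm$;
- $P_J$ is the length generating function of $W_J$;
- $F_{K,m}$ is the length generating function of the elements of $W_K$ commuting with $m$.

We omit $*$ when it is the identity. We use the standard notation $[n]_q$, $[n]_q!$, $\binom nk_q$ and $(a;q)_n=\prod_{i=0}^{n-1}(1-aq^i)$.

### 1.2. Previous results

The main theorem of [MW] (Theorems 1.10 and 1.12) concerns type $\tilde A_{n-1}$ with $*=\mathrm{id}$ and $J=S$. It states that
$$T^S(s,q)=\sum_{k=0}^{\lfloor n/2\rfloor}s^kq^{k^2}\frac{[n]_q}{[2n-2k]_q}\binom{n-k}{k}_q(-q^{k+1};q)_{n-2k}. \tag{2}$$
This is Cigler's $q$-Chebyshev polynomial $T_n$, defined by $T_0=T_1=1$ and $T_n=(1+q^{n-1})T_{n-1}+sq^{n-1}T_{n-2}$. In particular it lies in $\mathbb N[s,q]$.

Marberg and White ask for $T^S$ in the other types, whether it still lies in $\mathbb N[s,q]$, and whether orthogonal polynomials appear. They also ask for the twisted series in type $A$.

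The relevant later results are these.

- Lusztig [L2] evaluated $L_*(q)=L^J_*(-1,q)$ for all Coxeter groups.
- Marberg [M] treated $J=\varnothing$ in type $\tilde A_{n-1}$, proving
$$\sum_{g\in\mathcal I}q^{\ell(g)}x^{\ell^*(g)}=\sum_k\frac n{n-k}\binom{n-k}k\Big(\frac{qx}{1-q^2}\Big)^k.$$
- De Man [dM] proved rationality and parabolic recurrences for the length series of conjugacy classes of twisted involutions in any Coxeter group. These determine $T_*^\varnothing$ recursively.
- Chinello [Ch] proved rationality of the unweighted length series of minimal double coset representatives in affine Weyl groups.

To my knowledge, the questions of [MW] just listed have remained open.

### 1.3. New results

The linear part of $\tau$ lies in $W\delta$ for a unique automorphism $\delta$ of $\Phi$ preserving $\Delta$. Put $\varpi=\tau(0)\in\Lambda'$ and $\sigma=-w_0\delta$. Then $\sigma$ permutes $\Delta$ and $\sigma^2=1$.

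For $I\subseteq\Delta$, let $w_I$ be the longest element of $W_I$ and put $v_I=w_Iw_0\delta$. If $\sigma I=I$, then $v_I$ is an involution permuting $I$. In that case choose basic invariants of $W_I$ on $V$ that are eigenvectors of $v_I$, with degrees $d_i^I$ and eigenvalues $\epsilon_i^I=\pm1$. For $I=\Delta$ write simply $d_i$ and $\epsilon_i$. Put
$$D_I(q)=\prod_{i=1}^r(1-\epsilon^I_iq^{d^I_i}),\qquad \Pi(q)=\prod_{i=1}^r(1-\epsilon_iq^{d_i})(1+\epsilon_iq^{d_i-1}).$$

For a $\sigma$-orbit $O\subseteq\Delta$, let $\omega_O$ be the sum of the corresponding fundamental coweights. Put $k_O=\langle2\rho,\omega_O\rangle$, where $2\rho$ is the sum of the positive roots. Define
$$E_I(q)=\frac1{|\Lambda'/\Lambda|}\sum_{\psi\in\operatorname{Hom}(\Lambda'/\Lambda,\mathbb C^\times)}\psi(\varpi)^{-1}\prod_{O\subseteq\Delta\setminus I}\frac{\psi(\omega_O)q^{k_O}}{1-\psi(\omega_O)q^{k_O}}.$$

**Theorem A (all types and all twists).** For every $\tilde W$ and $*$,
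$$T_*^S(s,q)=\Pi(q)\sum_{I\subseteq\Delta,\ \sigma I=I}s^{\nu(v_I)-c}\,q^{\ell(w_I)-\ell(w_0)}\,\frac{E_I(q)}{D_I(q)}.$$

For example, in types $\tilde C_2$ and $\tilde G_2$, with $h=4$ and $h=6$ respectively,
$$T^S=(1+q)(1+q^{h-1})+s\Big(q+q^h+q^{h-1}\frac{[h]_q}{[h-1]_q}\Big)+s^2\frac{q^{2h-2}}{[h-1]_q}.$$

**Theorem B (classification).** For every $\tilde W$, every $*$ and every $J\subsetneq\tilde S$, the following are equivalent.

1. $T^J_*$ is a polynomial.
2. All coefficients of $T^J_*$ are nonnegative.
3. Only finitely many coefficients of $T^J_*$ are negative.
4. $\tilde W$ has type $\tilde A_{n-1}$, and either $*=\mathrm{id}$ and $|J|=n-1$, or $n$ is even and $*$ is the half-turn of the diagram.

For the half-turn, $T^J_*=1$.

The key step is that $\lim_{q\to1^-}T^J_*$ exists and does not depend on $J$ (Theorem 4.1). In particular, by (2), every proper $J$ in untwisted type $A$ gives a $q$-analogue of the Chebyshev polynomial.

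Although $T^S$ is never a polynomial outside type $A$, an equivalent form of (2) extends to every classical type. Realize $\Phi$ of type $A_{n-1}$, $B_n$, $C_n$ or $D_n$ in $\mathbb R^n$ as usual. Let $z(g)$ be the number of zero coordinates of $g(0)$, and put
$$R_*(x,q)=L_*(q)^{-1}\sum_{g\in\mathcal I}q^{\ell(g)}(-\xi)^{\ell^*(g)}x^{z(g)}.$$

We use all involutions of $\mathbb Z^n\rtimes W$. In types $A$ and $C$ they lie in $\tilde W$, and we set $R_\Phi=R_{\rm id}$. In types $B$ and $D$ we have $\mathbb Z^n\rtimes W=\tilde W\sqcup\tilde W\tau$ for a unique involution $\tau$ of length zero, and we set $R_\Phi=R_{\rm id}+R_*$. In type $A$ one has $R_\Phi=x^nT^S(-x^{-2},q)$, so that case of the next theorem is exactly (2).

**Theorem C ($q$-Chebyshev polynomials in all classical types).** List the exponents $e_1,\dots,e_r$ as

- $1,2,\dots,n-1$ in type $A_{n-1}$;
- $1,3,\dots,2n-1$ in types $B_n$ and $C_n$;
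- $1,3,\dots,2n-3,n-1$ in type $D_n$.

Put $Y_{-1}=1$. Put $Y_0=x$ in type $A$ and $Y_0=1$ otherwise, and define
$$Y_j=(1+q^{e_j})\,x\,Y_{j-1}-q^{e_j}\,Y_{j-2}.$$
Then $R_\Phi=Y_r$ in types $A$ and $C$, and $R_\Phi=Y_r+Y_{r-1}$ in types $B$ and $D$.

By Favard's theorem, the $R_{C_n}$ are orthogonal polynomials for each $q>0$. At $q=1$ and $x=\cos\theta$ we obtain Chebyshev polynomials of the third and first kinds:
$$R_{C_n}=\frac{\cos((n+\frac12)\theta)}{\cos(\theta/2)},\qquad R_{B_n}=R_{D_n}=2\cos n\theta.$$
Formula (11) below expresses each coefficient as a product.

Our last theorem extends (2) to all $J$. In type $\tilde A_{n-1}$ with $*=\mathrm{id}$, we may rotate the diagram so that $W_J=S_{n_1}\times\dots\times S_{n_p}\subseteq S_n$. Put $Q=q^2$. Let $\Omega_k$ be the set of words
$$\omega=\prod_{i=1}^p\mathsf D^{a_i}\mathsf F^{f_i}\mathsf U^{b_i},\qquad a_i+f_i+b_i=n_i,\qquad\sum_i a_i=\sum_i b_i=k.$$
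Read $\mathsf D,\mathsf F,\mathsf U$ as steps $-1,0,1$ of a path. Let $\eta_0,\dots,\eta_n$ be its heights, normalized to have minimum $0$. Define
$$\operatorname{ar}(\omega)=\sum_{j:\,\omega_j\ne\mathsf D}\eta_{j-1},\qquad H_\omega(z)=(z;Q)_{k+1}\sum_{h\ge0}z^h\prod_{j:\,\omega_j=\mathsf D}[h+\eta_{j-1}]_Q.$$

**Theorem D (all parabolic subgroups in type $A$).** Each $H_\omega$ lies in $\mathbb N[z,Q]$, and
$$T^J(s,q)=\sum_{k=0}^{\lfloor n/2\rfloor}\frac{s^kq^k}{(1+q^n)\prod_{i=1}^k[n-i]_Q}\sum_{\omega\in\Omega_k}Q^{\operatorname{ar}(\omega)}H_\omega(Q^{n-k})\prod_{i=1}^p\binom{n_i}{a_i,f_i,b_i}_Q(-q;q)_{f_i}.$$

Thus the inner sum always lies in $\mathbb N[q]$. For $J=S$ it has a single term, and the formula becomes (2).

## 2. Known results used in the proofs

**Lusztig's identities.** A double coset $W_JmW_J$ meets $\mathcal I$ exactly when its minimal element $m$ lies in $\mathcal I$. In that case every involution $g$ in it has $\ell^*(g)\ge\ell^*(m)$, and
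$$\sum_{g\in\mathcal I\cap W_JmW_J}q^{\ell(g)}(-\xi)^{\ell^*(g)}=q^{\ell(m)}(-\xi)^{\ell^*(m)}\frac{P_J(q^2)}{F_{K,m}(q)}. \tag{3}$$
See [L1] and the proof of [MW, Lemma 1.8]. Moreover, $L_*(q)=P_{\tilde S}(q^2)/F_{\tilde S,\tau}(q)$ by [L2, Theorem 0.2].

**Steinberg's formulas.** Let $W'$ be a finite reflection group on $V$, and let $v$ be an orthogonal involution permuting its simple roots. Let $d_i'$ and $\epsilon_i'$ be the degrees and $v$-eigenvalues of its basic invariants. Then [St, Theorem 2.1]
$$\det(1-qv)\sum_{w\in W',\ vw=wv}q^{\ell(w)}=\prod_{i=1}^r(1-\epsilon_i'q^{d_i'}). \tag{4}$$
The affine version [St, Theorem 3.10] is
$$\frac1{(1+q)^c(1-q)^{r-c}F_{\tilde S,\tau}(q)}=\prod_{i=1}^r\frac{1-\epsilon_iq^{d_i-1}}{1-\epsilon_iq^{d_i}}. \tag{5}$$

We recall the proof of (5), since we need it when $\tau(0)\neq0$. The faces of the alcoves give a cell structure on the torus $V/\Lambda$. Take the alternating trace of $\tau$ on $(\operatorname{Sym}V\otimes C_\bullet(V/\Lambda))^W$, graded by polynomial degree.

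The $W$-orbits of cells are indexed by the subsets $K\subsetneq\tilde S$, and the stabilizer $W_K$ fixes its cell pointwise. Only $*$-stable $K$ contribute. Dimension and orientation together give the sign $(-1)^{o(K)-1}$, where $o(K)$ is the number of $*$-orbits on $\tilde S\setminus K$. By (4) the trace is
$$\frac1{(1+q)^c(1-q)^{r-c}}\sum_{K=K^*\subsetneq\tilde S}\frac{(-1)^{o(K)-1}}{F_{K,\tau}(q)}.$$
The sum equals $1/F_{\tilde S,\tau}(q)$, by [St, 1.25] or [dM, Corollary 5.2].

The homology of the complex is $(\operatorname{Sym}V\otimes\bigwedge V)^W$. By Solomon's theorem [So], this is the free graded-commutative algebra on the basic invariants and their differentials. The trace on homology is therefore the right side of (5), which proves it.

Applying (5) to both $\tau$ and the identity, and using Lusztig's theorem, gives
$$L_*(q)=\frac1{(1-q)^c(1+q)^{r-c}}\prod_{i=1}^r\frac{1+\epsilon_iq^{d_i}}{1+\epsilon_iq^{d_i-1}}. \tag{6}$$

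**The length formula.** Write $t_\lambda$ for translation by $\lambda$. Since $W$ acts trivially on $\Lambda'/\Lambda$,
$$\tilde W\tau=\{t_\lambda v:\lambda\in\varpi+\Lambda,\ v\in W\delta\}.$$
Counting separating hyperplanes gives the Iwahori–Matsumoto formula
$$\ell(t_\lambda v)=\sum_{\alpha>0}\big|\langle\alpha,\lambda\rangle-\mathbf 1(v^{-1}\alpha<0)\big|. \tag{7}$$

## 3. Proof of Theorem A

The $(W,W)$-double cosets in $\tilde W\tau$ are the sets $\{t_\mu v:\mu\in W\lambda,\ v\in W\delta\}$ with $\lambda\in\varpi+\Lambda$ dominant. Fix such a $\lambda$ and let $I=\{\alpha\in\Delta:\langle\alpha,\lambda\rangle=0\}$. By (7), every element of the double coset has length at least
$$\sum_{\alpha>0}\max(|\langle\alpha,\lambda\rangle|-1,0)=\langle2\rho,\lambda\rangle-\ell(w_0)+\ell(w_I). \tag{8}$$
For $\alpha>0$, the root $v_I^{-1}\alpha$ is negative exactly when $\langle\alpha,\lambda\rangle>0$. So $m_\lambda=t_\lambda v_I$ attains the bound and is the minimal element.

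We have $m_\lambda^{-1}(0)=\sigma\lambda$, which is dominant. Hence the double coset is closed under inversion exactly when $\sigma\lambda=\lambda$. By uniqueness of the minimal element, this is equivalent to $m_\lambda\in\mathcal I$.

Assume $\sigma\lambda=\lambda$. An element of $W\cap m_\lambda Wm_\lambda$ fixes both $0$ and $\lambda$, so it lies in $W_I$. Conversely, conjugation by $m_\lambda$ acts on $W_I$ as $v_I$ does, and so permutes its simple reflections. Thus $K=I$ in (1). By (4),
$$\frac{\xi^{\nu(v_I)-c}}{F_{I,m_\lambda}(q)}=\frac{\xi^{\nu(v_I)-c}(1+q)^{\nu(v_I)}(1-q)^{r-\nu(v_I)}}{D_I(q)}=\frac{(1+q)^c(1-q)^{r-c}}{D_I(q)}.$$
By (4) and (6),
$$\frac{P_S(q^2)}{L_*(q)}=\frac{\Pi(q)}{(1+q)^c(1-q)^{r-c}}.$$
So the contribution of $\lambda$ to $T_*^S$ is
$$\Pi(q)\,s^{\nu(v_I)-c}\,q^{\ell(m_\lambda)}/D_I(q). \tag{9}$$

For a fixed $\sigma$-stable $I$, the relevant $\lambda$ are the vectors $\sum_{O\subseteq\Delta\setminus I}a_O\omega_O$, with integers $a_O\ge1$, that lie in $\varpi+\Lambda$. Orthogonality of characters gives $\sum_\lambda q^{\langle2\rho,\lambda\rangle}=E_I(q)$. Together with (8) and (9), this proves the theorem. ∎

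## 4. The limit at $q=1$ and the proof of Theorem B

Put $\|x\|=\sum_{\alpha>0}|\langle\alpha,x\rangle|$. For an involution $v\in W\delta$, give $V_v=\ker(v+1)$ the Lebesgue measure in which $\Lambda\cap V_v$ has covolume one. Define
$$\mu_j=\sum_v\int_{V_v}e^{-\|x\|}\,dx,\qquad\gamma=\prod_{i:\ \epsilon_i=-1}\frac{d_i}{d_i-1}\ \ge1.$$
The sum is over the distinct linear parts $v$ of elements of $\mathcal I$ with $\dim V_v=j$.

**Theorem 4.1.** For every $J\subsetneq\tilde S$ and $k\ge0$, the series $[s^k]T^J_*\in\mathbb Z[[q]]$ converges for $|q|<1$, and
$$\lim_{q\to1^-}[s^k]T^J_*(s,q)=2^{r-c-k}\,\mu_{c+k}/\gamma.$$

*Proof.* Convergence follows from (6) and the polynomial growth of $\tilde W$. Take $0<q<1$, and let $G_k(q)$ be the sum of $q^{\ell(g)}$ over $g\in\mathcal I$ with $\ell^*(g)=k$.

An element $t_\lambda v$ is an involution exactly when $v^2=1$ and $\lambda\in V_v$. For each $v$ that occurs, the permitted $\lambda$ form one coset of $\Lambda\cap V_v$. By (7), $\ell(t_\lambda v)-\|\lambda\|$ is bounded. Riemann sums with mesh $-\log q$ therefore give
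$$\lim_{q\to1^-}(1-q)^{c+k}G_k(q)=\mu_{c+k}.$$

Let $g_J$ be the minimal element of $W_JgW_J$. By (3),
$$[s^k]L^J_*=(-1)^k\sum_{g\in\mathcal I:\ \ell^*(g_J)=k}q^{\ell(g)}(-\xi)^{\ell^*(g)}.$$
This differs from $\xi^kG_k$ only through elements with $\ell^*(g)>\ell^*(g_J)$. Each double coset has at most $|W_J|^2$ elements, and $\ell(g)\ge\ell(g_J)$. Hence
$$\big|[s^k]L^J_*-\xi^kG_k\big|\le|W_J|^2\sum_{j=0}^{r-c}\xi^{j+1}G_j=O\big((1-q)^{1-c}\big).$$
It follows that $(1-q)^c[s^k]L^J_*\to2^{-k}\mu_{c+k}$. By (6), $(1-q)^cL_*\to2^{c-r}\gamma$. Dividing gives the result. ∎

**Proof of Theorem B.** Each of conditions 1 and 2 implies condition 3. Suppose condition 3 holds. Then $[s^k]T^J_*$ has integer coefficients, almost all nonnegative, and has a finite limit as $q\to1^-$. By monotone convergence it is a polynomial. The degree in $s$ is at most $r$, so condition 1 holds.

It remains to prove conditions 1 and 2 in the cases listed in condition 4, and to disprove condition 1 in all other cases. If $T^J_*$ is a polynomial, every limit in Theorem 4.1 is an integer.

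*Case 1: type $A_{n-1}$ with $\delta=1$.* This includes $r=1$. Here $*$ is a rotation of the diagram, so it is the identity or the half-turn.

Suppose $*=\mathrm{id}$ and $W_J\cong\prod_i S_{n_i}$ with $\sum_i n_i=n$. By (1) and (6),
$$[s^0]T^J=\frac{\prod_i(-q;q)_{n_i}}{1+q^n}.$$
This has a pole at $q=e^{\pi i/n}$ unless some $n_i=n$, that is, unless $|J|=n-1$. When $|J|=n-1$, we have $T^J=T_n\in\mathbb N[s,q]$ by (2) and rotational symmetry.

For the half-turn, all coordinates of each $\lambda\in\varpi+\Lambda$ lie in $\frac12+\mathbb Z$. The equation $v\lambda=-\lambda$ then forces the involution $v\in S_n$ to have no fixed points. So $\nu$ is constant on $\mathcal I$ and $\ell^*=0$. Now (3) gives $T^J_*=1$.

*Case 2: $\sigma=1$ and $r\ge2$.* Here $-1\in W\delta$. Write $2\rho=\sum k_i\alpha_i$, and write the highest root as $\theta=\sum m_i\alpha_i$. Integrate over the dominant chamber in fundamental coweight coordinates. The formula $|W|=|\Lambda'/\Lambda|\,r!\prod m_i$ from [Hu, §4.9] gives
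$$\mu_r=\frac{|W|}{|\Lambda'/\Lambda|\prod_i k_i}=r!\prod_i\frac{m_i}{k_i}.$$

The positive roots not orthogonal to $\theta$ form a set stable under $-s_\theta$, so their sum is a multiple of $\theta$. Pairing with $\theta^\vee$ shows that the multiple is $\langle\rho,\theta^\vee\rangle$. This is the height of the coroot $\theta^\vee$, which has full support, so it is at least $r$. Hence $k_i\ge rm_i$ for all $i$, and
$$0<\lim_{q\to1^-}[s^{r-c}]T^J_*=\mu_r/\gamma\le r!/r^r<1.$$

In the remaining cases $\sigma\ne1$, so $\Phi$ has type $A$, $D$ or $E_6$. In types $A$ and $E_6$ the only nontrivial diagram automorphism is $-w_0$, so $\delta=1$. Type $A$ is thus covered by Case 1.

*Case 3: type $E_6$ with $\delta=1$.* The stabilizer of the alcove in $\Lambda'\rtimes W$ has order three, so $\tau=1$. There are $36$ reflections in $W$. Each coroot is primitive in $\Lambda$ and has $\|\alpha^\vee\|=22$. Thus $\mu_1=36\cdot2/22$, and the limit of $[s^1]T^J$ is $1152/11\notin\mathbb Z$.

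*Case 4: type $D_n$, $n\ge4$, with $\sigma\neq1$.* Choose standard coordinates in which $\sigma$ negates the last coordinate. Then $-W\delta=W\sigma$ consists of the signed permutations with an odd number of minus signs. The involutions $v\in W\delta$ with $\dim V_v=n-1$ are the negatives of the reflections in $W\sigma$. There are $n$ of them, and their spaces $V_v$ are the coordinate hyperplanes.

Since $\tau^2=1$, the negative of the linear part of $\tau$ fixes $\varpi$. This map lies in $W\sigma$, so it negates the product of the coordinates. Hence $\varpi$ has a zero coordinate, and $t_\varpi v\in\mathcal I$ for one of the $n$ elements $v$. By conjugation, all $n$ of them occur as linear parts.

On the hyperplane $x_n=0$, the lattice has index two in $\mathbb Z^{n-1}$, and the norm is invariant under signed permutations. For $x_1\ge\dots\ge x_{n-1}\ge x_n=0$ it equals $\sum_{b=1}^{n-1}b(2n-1-b)(x_b-x_{b+1})$. Therefore
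$$\mu_{n-1}=\frac n2\cdot\frac{2^{n-1}(n-1)!}{\prod_{b=1}^{n-1}b(2n-1-b)}=\frac n{2\,(2n-3)!!}.$$
The limit of $[s^{n-1-c}]T^J_*$ is $n/(\gamma\,(2n-3)!!)$, which lies strictly between $0$ and $1$. ∎

## 5. Proof of Theorem C

Put $u=-q$. In all the cases considered $\delta=1$, and $z(g)$ is constant on $(W,W)$-double cosets. By (3), (9) and $\ell^*\equiv\ell\pmod2$,
$$R_\Phi=\Pi(q)\sum_\lambda\frac{x^{z(m_\lambda)}u^{\ell(m_\lambda)}}{D_I(q)}.$$
The sum is over dominant $\lambda\in\mathbb Z^n$ with $\lambda=-w_0\lambda$, and $I$ is attached to $\lambda$ as in Section 3.

In type $A$, the permutation $v_I$ fixes exactly the positions where $\lambda$ vanishes. So $z(m_\lambda)=n-2\ell^*(m_\lambda)$ and $R_\Phi=x^nT^S(-x^{-2},q)$. The assertion is then (2).

In types $C_n,B_n,D_n$, put $\kappa=2n+1,\,2n,\,2n-1$ respectively. The first $b$ coordinates of $2\rho$ sum to $b(\kappa-b)$. Put $\chi=1$ in type $C$ and $\chi=0$ otherwise. We have
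$$\Pi=(u;u)_{2n}\quad(B,C),\qquad\Pi=(u;u)_{2n-2}(1-q^n)(1+q^{n-1})\quad(D).$$

**Step 1: the contribution of a partition.** Let $\lambda$ be a partition with $k\le n$ nonzero parts. Let its distinct nonzero parts, in decreasing order, have multiplicities $p_1,\dots,p_l$. Put $b_i=p_1+\dots+p_i$ and $g_i=\lambda_{b_i}-\lambda_{b_i+1}\ge1$, with $\lambda_{n+1}=0$. Then $|\lambda|=\sum g_ib_i$, and (8) gives
$$\ell(m_\lambda)=\sum_ig_ib_i(\kappa-b_i)+\sum_i\binom{p_i}2-k(\kappa-k)+\chi k.$$

The group $W_I$ is the product of $\prod S_{p_i}$ with the Weyl group of the same family on the last $n-k$ coordinates. Hence $1/D_I=Z_{n-k}/\prod_i(u;u)_{p_i}$, where
$$Z_m=\frac1{(u^2;u^2)_m}\quad(B,C),\qquad Z_m=\frac{1+(-1)^nu^m}{(u^2;u^2)_m}\quad(D).$$

In types $B$ and $C$ this holds because $w_0=-1$. In type $D$ we have $w_0=\operatorname{diag}(-1,\dots,-1,(-1)^{n-1})$. For $m\ge1$, it fixes the basic invariants of degrees $2,4,\dots,2m-2$ in the squares of the last $m$ coordinates, and it multiplies the product of those coordinates by $(-1)^{m+n}$. This gives $Z_m$.

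In type $D$ with $m=0$, the factor $Z_0=1+(-1)^n$ instead records a multiplicity. The two dominant vectors $(\lambda_1,\dots,\lambda_{n-1},\pm\lambda_n)$ contribute equally when $n$ is even, and neither occurs when $n$ is odd.

**Step 2: summation.** Insert the weight $t^{|\lambda|}$, where $t=\pm1$ in types $B$ and $D$, and $t=1$ in type $C$. Call the resulting series $R^{(t)}$. Then $R^{(1)}=R_\Phi$. In types $B$ and $D$ we have $R^{(t)}=R_{\rm id}+tR_*$, because $\Lambda$ consists of the integer vectors of even sum.

Summing over the $g_i$, with $y=tu^{-\kappa}$, gives
$$[x^{n-k}]R^{(t)}=\Pi\,Z_{n-k}\,u^{\chi k-k(\kappa-k)}\sum_{p_1+\dots+p_l=k}\ \prod_{i=1}^l\frac{u^{\binom{p_i}2}}{(u;u)_{p_i}\,(u^{b_i^2}y^{b_i}-1)}. \tag{10}$$
The sum is over all compositions of $k$. By [MW, Proposition 2.19], it equals
$$\frac1{(u;u)_k}\prod_{i=1}^k\frac1{u^iy-1}$$
as a rational function of $u$ and $y$. Consequently
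$$[x^{n-k}]R^{(t)}=\Pi\,Z_{n-k}\,\frac{t^k\,u^{\binom k2+\chi k}}{(u;u)_k\,(tu^{\kappa-k};u)_k}. \tag{11}$$

**Step 3: the recurrence.** Write $\mathcal C_n=R_{C_n}$. By (11),
$$\mathcal C_n=\sum_{k=0}^n\frac{u^{\binom{k+1}2}(u;u)_{2n-k}}{(u;u)_k(u^2;u^2)_{n-k}}\,x^{n-k}.$$
This formula gives $\mathcal C_0=1=Y_0$ and $\mathcal C_1=(1+q)x-q=Y_1$.

For $n\ge2$ and $0\le k\le n$, put
$$a=q^n,\qquad b=u^k,\qquad M=\frac{u^{\binom k2}(u;u)_{2n-2-k}}{(u;u)_k(u^2;u^2)_{n-k}}.$$
Formula (11) gives the following coefficients.

| Polynomial | Coefficient of $x^{n-k}$, divided by $M$ |
|---|---|
| $\mathcal C_n$ | $(b-a^2)\,(1-a^2/(ub))$ |
| $x\,\mathcal C_{n-1}$ | $b-a^2/b$ |
| $\mathcal C_{n-1}$ | $(1-b)\,(1-a^2/(ub))$ |
| $\mathcal C_{n-2}$ | $(1-b)\,(u/b-1)$ |
| $R_{B_n}$ | $(1-a^2)\,(1-a^2/(ub))$ |
| $R_{D_n}$ | $(1-a)(1-a/u)(1+a/b)$ |

Since $q^{2n-1}=-a^2/u$ and $q^{n-1}=-a/u$, expanding the entries shows that
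$$\begin{aligned}
\mathcal C_n&=(1+q^{2n-1})x\,\mathcal C_{n-1}-q^{2n-1}\mathcal C_{n-2},\\
R_{B_n}&=\mathcal C_n+\mathcal C_{n-1},\\
R_{D_n}&=(1+q^{n-1})x\,\mathcal C_{n-1}-q^{n-1}\mathcal C_{n-2}+\mathcal C_{n-1}.
\end{aligned}$$
These are the assertions of Theorem C. ∎

## 6. Proof of Theorem D

View $\tilde W$ as the group of affine permutations of $\mathbb Z$ with period $n$. Length is the number of inversions modulo translation by $n$.

An involution $y$ is a periodic matching of $\mathbb Z$, whose *arcs* are the pairs $i<y(i)$. Its *word* has $j$th letter $\mathsf D$, $\mathsf F$ or $\mathsf U$ according as $y(j)<j$, $y(j)=j$ or $y(j)>j$, for $1\le j\le n$. The number of letters $\mathsf U$ is $\ell^*(y)$ [MW, Proposition 2.6].

Let $G_\omega(q)$ be the sum of $q^{\ell(y)}$ over involutions with word $\omega$. The next lemma uses a periodic version of Biane's encoding by labelled Motzkin paths [Bi].

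**Lemma 6.1.** For $\omega\in\Omega_k$,
$$G_\omega=\frac{q^kQ^{\operatorname{ar}(\omega)}H_\omega(Q^{n-k})}{(1-Q)^k\prod_{i=1}^k[n-i]_Q}.$$

*Proof.* Both sides equal $1$ if $k=0$, so assume $k\geq1$. Extend $\omega$ and $\eta$ periodically. A *labelling* consists of an integer $h\ge0$ and periodic integers $0\le\phi_j<h+\eta_{j-1}$ at the positions of the letters $\mathsf D$.

An involution $y$ with word $\omega$ determines a labelling as follows. The number of arcs over the gap $(j,j+1)$ is $h+\eta_j$. The label $\phi_j$ is the number of arcs that strictly enclose the arc ending at $j$. A longest arc is not enclosed by any other, so $\min\phi=0$.

Conversely, take a labelling with $\min\phi=0$. Place a list of $h+\eta_j$ slots over the gap $(j,j+1)$, and link consecutive lists by these rules:

- at $\mathsf U$, append a new entry;
- at $\mathsf F$, keep the list;
- at $\mathsf D$ in position $j$, remove entry $\phi_j+1$ and move the later entries forward.

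This links the slots into strands. Every period contains a label $0$, so a strand that survives a full period moves forward by at least one slot. Strands never move backward, and the lists have bounded length. Hence every strand is finite and joins a $\mathsf U$ to a later $\mathsf D$. The strands form a periodic matching, and each list records the open arcs in order of their left endpoints. The two constructions are therefore mutually inverse.

Now count inversions modulo translation. Each arc contributes $1$. Each fixed point under an arc contributes $2$. Each crossing pair of arcs contributes a further $2$, and each nested pair a further $4$.

The sum of $h+\eta_{j-1}$ over the $n-k$ positions with letter $\mathsf F$ or $\mathsf U$ counts, once each, the pairs consisting of an arc and a fixed point under it, the crossings, and the nestings. The sum of the $\phi_j$ over one period counts the nestings. Thus
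$$q^{\ell(y)}=q^kQ^{(n-k)h+\operatorname{ar}(\omega)+\sum\phi_j}.$$

Give every labelling this weight. The total weight of all labellings is
$$q^kQ^{\operatorname{ar}(\omega)}\frac{H_\omega(Q^{n-k})}{(Q^{n-k};Q)_{k+1}}.$$
The map $(h,\phi)\mapsto(h+1,\phi+1)$ is injective and multiplies weights by $Q^n$. Its image consists of all labellings with $\min\phi\ge1$. Indeed, such a labelling has $h\ge1$, because some $\mathsf D$ step has $\eta_{j-1}=1$. So $G_\omega$ is $1-Q^n$ times the total weight, which is the stated formula. ∎

The $H_\omega$ are instances of the $q$-hit polynomials of Garsia and Remmel [GR], who proved their positivity. We include a short proof.

**Lemma 6.2.** $H_\omega\in\mathbb N[z,Q]$.

*Proof.* Sort the starting heights of the $\mathsf D$ steps as $\beta_1\le\dots\le\beta_k$, and put $\beta_0=0$. A closed path with minimum $0$ descends from every positive height that it reaches. Hence $1\le\beta_{m+1}\le\beta_m+1$.

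We claim that $\prod_{j\le m}[h+\beta_j]_Q$ is an $\mathbb N[Q]$-linear combination of the functions $\binom{h+m-i}m_Q$ with $0\le i\le m-\beta_m$. This is clear for $m=0$. For the induction step, put $\beta=\beta_{m+1}$ and use the identity
$$[h+\beta]_Q\binom{h+m-i}m_Q=[i+\beta]_Q\binom{h+m+1-i}{m+1}_Q+Q^{i+\beta}[m+1-i-\beta]_Q\binom{h+m-i}{m+1}_Q,$$
which follows by clearing denominators. We have $i\le m-\beta_m\le m+1-\beta$. So both coefficients lie in $\mathbb N[Q]$, and the second vanishes when $i=m+1-\beta$. This proves the claim.

The lemma follows from $\sum_{h\ge0}z^h\binom{h+k-i}k_Q=z^i/(z;Q)_{k+1}$, valid for $0\le i\le k$. ∎

**Proof of Theorem D.** Call the orbits of $W_J$ on $\mathbb Z$ *blocks*. An involution $m$ is minimal in $W_JmW_J$ exactly when it is increasing on each block. In that case $m(j)-j$ is weakly increasing on each block, so the word of $m$ lies in $\Omega_k$ with $k=\ell^*(m)$.

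Fix $\omega\in\Omega_k$. Let $J'\subseteq J$ consist of the simple transpositions inside the runs $\mathsf D^{a_i}$ and $\mathsf U^{b_i}$. Thus $W_{J'}=\prod_i(S_{a_i}\times S_{b_i})$.

An involution with word $\omega$ has no arc inside a block, since no $\mathsf U$ precedes a $\mathsf D$ there. So it sends $\mathsf D$ positions to earlier blocks, fixes $\mathsf F$ positions, and sends $\mathsf U$ positions to later blocks. These properties are preserved under multiplication on either side by $W_{J'}$. It follows that the involutions with word $\omega$ are exactly the involutions in a union of $W_{J'}$-double cosets. It also follows that such an involution is minimal for $J'$ if and only if it is minimal for $J$.

Let $m$ be such a minimal involution, and put $K=J\cap mJm$ and $K'=J'\cap mJ'm$. If $s_j\in K$, then $j,j+1$ lie in one block and so do $m(j),m(j+1)$. This forces $\omega_j=\omega_{j+1}$. Therefore $W_K=W_{K'}\times\prod_iS_{f_i}$, and $m$ centralizes the second factor. Hence
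$$F_{K,m}=F_{K',m}\prod_i[f_i]_q!.$$
The summand of $m$ in $L^J$ is thus its summand in $L^{J'}$ multiplied by
$$\prod_i\frac{[n_i]_Q!}{[a_i]_Q!\,[f_i]_q!\,[b_i]_Q!}=(1+q)^{2k-n}\prod_i\binom{n_i}{a_i,f_i,b_i}_Q(-q;q)_{f_i}.$$

All involutions with word $\omega$ have $\ell^*=k$. By (3) applied to $J'$, the summands of $L^{J'}$ with this word add up to $(s\xi)^kG_\omega$. By (6), $L(q)=(1+q^n)/(1+q)^n$. Since $(1+q)^{2k}\xi^k=(1-Q)^k$, we obtain
$$[s^k]T^J=\frac{(1-Q)^k}{1+q^n}\sum_{\omega\in\Omega_k}G_\omega\prod_i\binom{n_i}{a_i,f_i,b_i}_Q(-q;q)_{f_i}.$$
Lemmas 6.1 and 6.2 complete the proof. ∎

**Recovering (2).** For $J=S$, the only word in $\Omega_k$ is $\mathsf D^k\mathsf F^{n-2k}\mathsf U^k$. It has $\operatorname{ar}(\omega)=\binom k2$ and $H_\omega=[k]_Q!$. Theorem D gives
$$[s^k]T^S=\frac{q^{k^2}[n]_Q}{(1+q^n)[n-k]_Q}\binom{n-k}k_Q(-q;q)_{n-2k}.$$
Substituting $[j]_Q=[j]_q(1+q^j)/(1+q)$ turns this into the coefficient in (2).
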